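\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\clip}[1]{\left\langle #1\right\rangle}
\newcommand{\Eqr}[1]{Eq.~(\ref{#1})}
\newcommand{\Estimate}{\textsc{Estimate}}
\newcommand{\Sweep}{\textsc{Sweep}}
\renewcommand{\paragraph}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Additive Multislope Ski Rental:\\
Exactly Optimal Randomized Strategies in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the additive Multislope Ski Rental problem, a resource is needed
for an unknown length of time and is offered under $k+1$ plans. Each
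plan has a buying price and a rental rate, and an upgrade costs the
difference of the prices. Lotker, Patt-Shamir and Rawitz compute, in
$O(k\log\frac1\eps)$ time, a randomized strategy whose competitive
ratio is within $\eps$ of the best possible. We reduce the time to
$O(k+k\log_k\frac1\eps)$ in expectation on every instance, which is
linear whenever $1/\eps$ is polynomial in $k$. When the data are
integers bounded by $M$, we make the dependence on $\eps$ doubly
logarithmic, and we also dispense with $\eps$: the transition times of
an \emph{exactly} optimal strategy can be drawn in expected time
$O(k\log_k M)$, which is $O(k)$ for polynomially bounded data.
Finally, we prove that the expected time of an exact algorithm cannot
be bounded independently of $M$, even with four plans. All bounds
count real arithmetic operations, including $\exp$ and $\ln$.
\end{abstract}

\section{Introduction}

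A user who does not know for how long a resource will be needed can
keep paying rent, or can pay once and be done. This is the Ski Rental
problem. Its best competitive ratio is $2$ for deterministic
strategies~\cite{KMRS88} and $\frac e{e-1}$ for randomized
ones~\cite{KMMO94}.

Often there are choices in between, such as the sleep modes of a
device. The \emph{Multislope Ski Rental} problem offers $k+1$
\emph{slopes}, and holding slope $i$ for $t$ time units costs
$b_i+r_it$. The user may upgrade at any moment, and an adversary
decides when the game ends. We study the \emph{additive} model, in
which an upgrade from slope $i$ to slope $j$ costs $b_j-b_i$.

The best randomized competitive ratio $c^*$ now depends on the
instance, so finding the best strategy is a computational problem.
Lotker, Patt-Shamir and Rawitz~\cite{LPR08} showed how to decide in
$O(k)$ time whether a given ratio is achievable. Binary search then
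gives their main theorem: a $(c^*+\eps)$-competitive strategy can be
computed in $O(k\log\frac1\eps)$ time. This method learns one bit of
$c^*$ from each pass over the instance, and it only approaches the
optimum. One would like to have the optimal strategy itself, at the
cost of a constant number of passes.

\paragraph{Our results.}
As in~\cite{LPR08}, a \emph{strategy} makes the online decisions and
an \emph{algorithm} produces a strategy. We count operations on real
numbers, with $\exp$ and $\ln$ at unit cost, as the bound
of~\cite{LPR08} does. Our algorithms are randomized, but their
guarantees always hold, and only the running time is an expectation.

\begin{itemize}
\item For every instance, a $(c^*+\eps)$-competitive strategy can be
computed in time $O(k+k\log_k\frac1\eps)$
(Theorem~\ref{thm:general}). That is, a pass yields $\Omega(\log k)$
bits of $c^*$, whatever the numbers in the instance are.

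\item If all prices and rates are integers bounded by $M$, then time
$O(k\log_kM+k\log(2+\log_M\frac1\eps))$ suffices
(Theorem~\ref{thm:loglog}).

\item For such instances, the transition times of a strategy whose
competitive ratio is \emph{exactly} $c^*$ can be drawn in time
$O(k\log_kM)$ (Theorem~\ref{thm:exact}). For $M=k^{O(1)}$ this is
$O(k)$, which is optimal. In general it is proportional to the number
of $(\log k)$-bit words occupied by $k$ numbers of size $M$.

\item No algorithm in this model draws those times within an expected
time that depends on $k$ alone, even for integer instances with $k=3$
(Theorem~\ref{thm:lower}).
\end{itemize}

We have not tried to optimize the constants, which are large. We do
not determine the best dependence on $M$, and we do not know whether a
doubly logarithmic dependence on $\eps$ is possible with no dependence
on the data.

\paragraph{Related Work.}
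Irani et al.~\cite{IGS02} give a deterministic $2$-competitive
strategy for the additive model. Augustine et al.~\cite{AIS08} compute
nearly optimal deterministic strategies for arbitrary transition
costs. Lotker et al.~\cite{LPR08} also prove that
$c^*\le(e-r_k/r_0)/(e-1)$, and Hu and Xu~\cite{HX17} sharpen this
estimate. We know of no earlier improvement of the running time
in~\cite{LPR08}, and of no exact algorithm for general $k$.

In the non-additive model the worst-case randomized ratio is
$e$~\cite{LPR08,ACR17}, and Meng~\cite{Meng26} shows that the
worst-case deterministic ratio is $4$. Levi and
Patt-Shamir~\cite{LP15} solve the non-additive problem with two
options. For two options with non-linear costs, Patt-Shamir and
Yadai~\cite{PY20} approximate the best randomized strategy in time
polynomial in $1/\eps$.

Our starting point is the description of optimal strategies by
``prudent'' and ``tight'' profiles, which is due to~\cite{LPR08}. We
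also borrow several general ideas. Making feasibility tests cheaper as
a search narrows is the principle behind the linear-time parametric
search of Frederickson and Zhou~\cite{FZ17}. Comparing a jump process
with a differential equation by a second moment estimate goes back to
Kurtz~\cite{Kurtz70}. Sampling from a density that is known only
through converging bounds is the series method; see
Devroye~\cite{Dev86}. Proving that a function is not elementary through
its asymptotic expansion follows van den Dries, Macintyre and
Marker~\cite{DMM97}.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model and expresses the problem as a
scalar differential equation. Section~\ref{sec:fast} gives the
algorithm for arbitrary instances, and Section~\ref{sec:integer}
accelerates it on integer instances. The exact algorithm appears in
Section~\ref{sec:exact} and the impossibility result in
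Section~\ref{sec:lower}.

\section{The Model and Preliminary Observations}
\label{sec:model}

An instance lists prices $0\le b_0<\dots<b_k$ and rates
$r_0>\dots>r_k\ge0$, where $k\ge1$. (For $k=1$ we read $\log_k$ as
$\log_2$.) The offline cost is $\opt(t)=\min_i(b_i+r_it)$. Slopes that
are not optimal on an interval of positive length can be deleted in
$O(k)$ time by a convex hull scan, and we shall see that nothing is
lost by this. We therefore assume that the intersection points
\[
s_i=\frac{b_i-b_{i-1}}{r_{i-1}-r_i}\qquad(1\le i\le k)
\]
are strictly increasing. Put $s_0=0$, $s_{k+1}=\infty$ and $T=s_k$.
Let $r(t)=r_j$ for $t\in[s_j,s_{j+1})$, so that $r$ is the right
derivative of $\opt$.

A \emph{strategy} is a random sequence $t_1\le\dots\le t_k$ in
$[0,\infty]$, where $t_i$ is the time of the move from slope $i-1$ to
slope $i$. Let $B(t)$ and $R(t)$ be the expected price and the
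expected rate of the slope held at time $t$. The strategy is
\emph{$c$-competitive} if $B(t)+\int_0^tR\le c\cdot\opt(t)$ for all
$t\ge0$.

An \emph{algorithm} is a finite program for a real RAM. In one step it
can perform an arithmetic operation, a comparison, $\exp$ or $\ln$, or
draw a uniform number from $[0,1]$. There is no instruction for
rounding a real number to an integer.

\paragraph{Curves.}
Write $y^+=\max\{y,0\}$ and $\clip y=\min\{y^+,1\}$. Define
\[
\rho(y)=r_k+\sum_{i=1}^k\kappa_i(b_i-y)^+,
\qquad\text{where }\ \kappa_i=\frac1{s_i}-\frac1{s_{i+1}}>0 .
\]
The function $\rho$ is convex and $(1/s_1)$-Lipschitz, and
$\rho(b_i)=r_i$ for all $i$. It is strictly decreasing up to $b_k$ and
constant afterwards. We call $b_1,\dots,b_k$ its \emph{corners}. For
$c\ge1$, a \emph{$c$-curve} is a continuous solution of
\begin{equation}
\label{eq:ode}
Y'(t)=c\,r(t)-\rho(Y(t)).
\end{equation}
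The right-hand side is the \emph{speed} $v(t)$ of the curve. In words,
money arrives at rate $c\,r(t)$, and whatever is left after the rent
is invested in buying.

We often use the standard comparison principle. If $\phi(t,y)$ is
Lipschitz in $y$, $Y'=\phi(t,Y)$, and $Z$ is a \emph{subsolution},
meaning that $Z'\le\phi(t,Z)$, then $Z(t_0)\le Y(t_0)$ implies
$Z\le Y$ after $t_0$. Also, distinct solutions never meet.

Between two consecutive points $s_j$ the speed satisfies $v'=\sigma
v$, where $\sigma\ge0$ is the absolute slope of $\rho$ at $Y(t)$. At
each $s_j$ the speed drops. This gives the following.

\begin{observation}
\label{obs:speed}
If the speed of a $c$-curve is negative at some time, then it never
increases afterwards, and the curve tends to $-\infty$.
\end{observation}

As long as $t$ crosses no $s_j$ and $Y$ crosses no corner, we have
$Y(t)=Y(t_0)+s_iv(t_0)(e^{(t-t_0)/s_i}-1)$, where $-1/s_i$ is the
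current slope of $\rho$. Above $b_k$ the curve is affine instead. Thus
a nondecreasing curve consists of at most $2k+1$ such \emph{pieces}.
It can be traced forward or backward in $O(k)$ time, and each piece
can be evaluated or inverted in constant time.

Two $c$-curves are of special interest. The \emph{forward curve} $F_c$
starts at $F_c(0)=cb_0$. The \emph{backward curve} $D_c$ is determined
by the conditions $D_c(T)\le b_k$ and $\rho(D_c(T))=cr_k$. It is
constant after $T$, so it is nondecreasing by
Observation~\ref{obs:speed}. A $c$-curve above $D_c$ is at least as
fast as $D_c$, hence also nondecreasing. A $c$-curve strictly below
$D_c$ has negative speed at $T$, hence tends to $-\infty$.

Apart from its last sentence, the next lemma restates the reduction to
tight profiles of~\cite{LPR08}. We include a short proof.

\begin{lemma}
\label{lem:char}
A $c$-competitive strategy exists if and only if $F_c\ge D_c$. In that
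case any random times that satisfy
\begin{equation}
\label{eq:marginal}
\Pr[t_i\le t]=\clip{\frac{F_c(t)-b_{i-1}}{b_i-b_{i-1}}}
\qquad(1\le i\le k,\ 0\le t<\infty)
\end{equation}
form such a strategy, whatever their joint distribution. If $F_c=D_c$,
then every $c$-competitive strategy satisfies \Eqr{eq:marginal}.
\end{lemma}
\begin{proof}
Take a $c$-competitive strategy and let $Z(t)=c\cdot\opt(t)-\int_0^tR$.
Then $Z\ge B\ge0$, and by Jensen's inequality
$R\ge\rho(B)\ge\rho(Z)$. So $Z$ is a subsolution of \Eqr{eq:ode} with
$Z(0)=cb_0$, and $F_c\ge Z\ge0$. As $F_c$ does not tend to $-\infty$,
we get $F_c\ge D_c$. This argument also covers strategies that use
deleted slopes, since these lie on or above the graph of $\rho$.

Conversely, let $F_c\ge D_c$. Then $F_c$ is nondecreasing, so
\Eqr{eq:marginal} defines distributions on $[0,\infty]$. If
$\Pr[t_{i+1}\le t]>0$ then $\Pr[t_i\le t]=1$, so the times are almost
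surely in order. We have $B=\min\{F_c,b_k\}$ and $R=\rho(F_c)$. The
cost up to time $t$ is therefore at most
$F_c(t)+\int_0^t\rho(F_c)=c\cdot\opt(t)$.

Finally let $F_c=D_c$, and define $Z$ as before. If $Z(t)<D_c(t)$ for
some $t$, then $Z$ tends to $-\infty$ by comparison, which is
impossible. So $Z=F_c$, and $R=\rho(B)=\rho(F_c)$ almost everywhere.
At such times $B=\min\{F_c,b_k\}$, and equality in Jensen's inequality
confines the slope held to two consecutive values. This gives
\Eqr{eq:marginal} for almost all $t$, and by right continuity for all
$t$.
\end{proof}

Hence $c$ is achievable exactly when
\[
g(c)=cb_0-D_c(0)
\]
is nonnegative. To see how $g$ varies, let $1\le c<c'$ and
$E=(D_c-D_{c'})/(c'-c)$. Then $E'=\bar\sigma E-r$, where
$\bar\sigma(t)\ge0$ is the mean absolute slope of $\rho$ between
$D_{c'}(t)$ and $D_c(t)$. So for $t\le T$,
\begin{equation}
\label{eq:sens}
E(t)=E(T)\,e^{-\int_t^T\bar\sigma}
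+\int_t^Tr(u)\,e^{-\int_t^u\bar\sigma}\,du,
\qquad 0\le E(T)\le r_kT .
\end{equation}
The bound on $E(T)$ holds because the absolute slope of $\rho$ below
$b_k$ is at least $1/T$. In particular $D_c\ge D_{c'}$, and $g$ is
continuous and strictly increasing. The curve $F_1$ has negative speed
at $s_1$, and the strategy $t_i=s_i$ is $2$-competitive. It follows
that the optimal ratio $c^*$ is the unique root of $g$, that
$c^*\in(1,2]$, and that $F_{c^*}=D_{c^*}$.

A \emph{test} compares a number $c$ with $c^*$. For $c\ge1$ it
computes $g(c)$, which takes $O(k)$ time. A \emph{bracket} is an
interval $[c_-,c_+]\subseteq[1,2]$ that contains $c^*$. Given a bracket
of width at most $\eps$, the curve $F_{c_+}$ describes a
$(c^*+\eps)$-competitive strategy through \Eqr{eq:marginal}.

\section{An $O(k+k\log_k\frac1\eps)$-Time Algorithm}
\label{sec:fast}

In this section we show how to shrink a bracket by a factor of
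$k^{\Omega(1)}$ in linear time. The plan is to trace the forward curve
only once, starting with an optimistic ratio. Whenever the ratio
proves too small we raise it a little. Rather than start over, we
estimate where the new curve would be at the current time, and
continue from there. The estimate must take much less than $k$ steps,
although the bracket may be arbitrarily narrow. We obtain it by
integrating a linear part of \Eqr{eq:ode} exactly and sampling the
rest.

\subsection{Rescaled Curves}

Fix a bracket $[c_-,c_+]$ of width $W>0$, and a parameter
$\beta\in(0,\frac18]$. Let
\[
\bar c=c_++W,\qquad F=F_{\bar c},\qquad D=D_{\bar c},\qquad\gamma=F-D .
\]
Since $\bar c>c^*$, we have $\gamma>0$ and
$\gamma'=\rho(D)-\rho(F)\ge0$. We write ratios in the form $\bar
c-\theta$ with $0\le\theta\le2W$. The number we seek is
$\theta^*=\bar c-c^*\in[W,2W]$.

The \emph{position} of a value $y$ at time $t$ is
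$(y-D(t))/\gamma(t)$. By \Eqr{eq:ode}, the position $x$ of a $(\bar
c-\theta)$-curve obeys
\begin{equation}
\label{eq:normal}
x'=h_t(x)-\theta a(t),
\qquad
h_t(x)=\frac{(1-x)\rho(D)+x\rho(F)-\rho(D+x\gamma)}{\gamma},
\quad a=\frac r\gamma\ge0 .
\end{equation}
The function $h_t$ is concave and vanishes at $0$ and at $1$. Let
$x_\theta$ be the position of $F_{\bar c-\theta}$. Its initial value
is $x_\theta(0)=1-\theta b_0/\gamma(0)$.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[(1)] $x_\theta$ is nonincreasing in $\theta$, and
$x_\theta\le1$. If $\theta\le\theta^*$ then $x_\theta\ge0$.
\item[(2)] If $x_\theta(t)\ge0$, then $x_\theta\ge0$ on $[0,t]$.
\item[(3)] $(1-\beta)x_\theta$ is a subsolution of \Eqr{eq:normal}
with parameter $(1-\beta)\theta$. Moreover,
$x_{(1-\beta)\theta}\ge(1-\beta)x_\theta+\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first sentence of (1) follows by comparison, since $x_0\equiv1$.
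The second holds because $F_c\ge D_c\ge D$ for $c^*\le c\le\bar c$.
For (2), note that $x_\theta$ is a subsolution for parameter $0$. A
solution for parameter $0$ that is once negative stays negative, as it
cannot meet the solution $x\equiv0$. For (3), concavity gives
$h_t((1-\beta)x+\beta j)\ge(1-\beta)h_t(x)$ for $j\in\{0,1\}$. So both
$(1-\beta)x_\theta$ and $(1-\beta)x_\theta+\beta$ are subsolutions,
and the latter starts at $x_{(1-\beta)\theta}(0)$.
\end{proof}

Let $\xi_i(t)$ be the position of the corner $b_i$. From the
definition of $\rho$,
\begin{equation}
\label{eq:mu}
\mu(t):=h_t(\tfrac12)=\frac12\sum_i\kappa_i\min\{\xi_i,1-\xi_i\}^+ ,
\qquad\qquad
\frac{\gamma'}\gamma=\sum_i\kappa_i\clip{\xi_i}.
\end{equation}
We shall see that $\mu$ controls how quickly a curve forgets its past.
We cannot integrate $\mu$ in closed form, so we introduce a step
function to take its place.

Put $\eta=\beta/2$, and consider only times in $[0,T]$. Corner $i$
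\emph{enters} at the first time $\tin_i$ at which $F\ge b_i$. Let
$\gamma_i=\gamma(\tin_i)$. The corner \emph{leaves} at the first time
$\tout_i\ge\tin_i$ at which
\[
D\ge b_i-\eta\gamma_i\qquad\text{or}\qquad F\ge F(\tin_i)+\gamma_i/\eta .
\]
Either time is $\infty$ if the event does not occur by time $T$. The
corner is \emph{live} during $[\tin_i,\tout_i)$. Let $\lambda(t)$ be
the sum of $\kappa_i$ over the live corners, and let
$\Lambda(t)=\int_0^t\lambda$.

Since $0\le\gamma_{i+1}-\gamma_i\le F(\tin_{i+1})-F(\tin_i)\le
b_{i+1}-b_i$, both thresholds above are nondecreasing in $i$. Hence so
are $\tin_i$ and $\tout_i$, and the live corners always form an
interval of indices. All these times, and a table of $\Lambda$, can be
computed in $O(k)$ time by merging sorted lists.

\begin{lemma}
\label{lem:live}
A live corner has $\eta^2/2\le\xi_i\le1$, and a corner that has left
has $\xi_i\le\eta$. Moreover, for $0\le t_0\le t\le T$,
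\[
\Lambda(t)-\Lambda(t_0)\le4+\frac{24}{\beta^2}\int_{t_0}^t\mu .
\]
\end{lemma}
\begin{proof}
While corner $i$ is live we have $F\ge b_i$, $b_i-D>\eta\gamma_i$ and
$\gamma\le F-D(\tin_i)<\gamma_i(1+1/\eta)$. This gives the first
claim. Suppose that it has left and that $\xi_i>0$. Then either
$b_i-D\le\eta\gamma_i\le\eta\gamma$, or else $\gamma\ge
F-b_i\ge\gamma_i/\eta$ while $b_i-D\le\gamma_i$. In both cases
$\xi_i\le\eta$.

For the inequality, we first note that $\omega=F'/\gamma$ is
nonincreasing. Indeed, between consecutive points $s_j$ we have
$F''=\sigma F'$ and $\gamma'=\bar\sigma\gamma$. Here $\sigma$ is the
absolute slope of $\rho$ at $F$ and $\bar\sigma$ is its mean over
$[D,F]$, so $\sigma\le\bar\sigma$ by convexity. At each $s_j$ the
speed $F'$ drops. Next, $-\xi_i'=(\xi_iF'+(1-\xi_i)D')/\gamma$ and
$0\le D'\le F'$, so
\begin{equation}
\label{eq:xi}
\xi_i\,\omega\le-\xi_i'\le\omega\qquad\text{while }0\le\xi_i\le1 .
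\end{equation}
Once $\xi_i\le0$ it stays so, because $D$ is nondecreasing. We split
the corners that have entered by time $t$ into two groups.

Let $S$ contain those with $\xi_i(t)>\frac13$. If $S$ is nonempty, let
$l$ be its least index. Then $\gamma(t)<3(b_l-D(t))\le3\gamma_l$. Each
$i\in S$ has $\xi_i>\frac13$ throughout $[\tin_i,t]$. Integrating the
second identity of \Eqr{eq:mu} over $[\tin_l,t]$ gives $\sum_{i\in
S}\kappa_i(t-\tin_i)\le3\ln3<4$.

Now let $\xi_i(t)\le\frac13$, and put
$H_i=\int_{t_0}^t\min\{\xi_i,1-\xi_i\}^+$. Within $[t_0,t]$, the corner
is live with $\xi_i\le\frac23$ for at most $2H_i/\eta^2$ time units.
Suppose that it is also live with $\xi_i>\frac23$ somewhere in
$[t_0,t]$. Then $\xi_i(m)=\frac23$ for some $m\in[t_0,t]$, and
$\omega(m)>0$ because $\xi_i$ decreases further. By \Eqr{eq:xi} and the
monotonicity of $\omega$, the corner spends at most $1/(2\omega(m))$
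time units in $(\frac23,1]$. After $m$ it needs at least
$1/(3\omega(m))$ time units to reach $\frac13$, so
$H_i\ge1/(9\omega(m))$. The time in $(\frac23,1]$ is thus at most
$\frac92H_i\le H_i/\eta^2$. Altogether the second group contributes at
most $3\eta^{-2}\sum_i\kappa_iH_i\le6\eta^{-2}\int_{t_0}^t\mu$.
\end{proof}

\subsection{Estimating a Curve by Sampling}

We now describe a procedure $\Estimate(t,\theta)$ that approximates
$x_\theta(t)$ for $t\le T$. Let
\[
L=150\beta^{-4}\qquad\text{and}\qquad N=64L\beta^{-8}.
\]
The procedure simulates a random process $Y$ on an interval $[t_0,t]$.
If $\Lambda(t)\le L$, it starts at $t_0=0$ from the true value $(\bar
c-\theta)b_0$. Otherwise it picks $t_0$ with
$\Lambda(t)-\Lambda(t_0)=L$ and starts from $F(t_0)$. Each live corner
$i$ \emph{fires} at the points of an independent Poisson process of
rate $N\kappa_i$, and a firing subtracts $(b_i-Y)^+/N$ from $Y$.
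Between firings,
\[
Y'(u)=(\bar c-\theta)r(u)-r_k-\sum_{i:\,\tin_i>u}\kappa_i(b_i-Y(u)).
\]
The procedure returns the position of $Y(t)$.

\begin{lemma}
\label{lem:time}
After $O(k)$ preprocessing, each call of \Estimate\ takes expected
time $O(\beta^{-16}\log(k+1))$.
\end{lemma}
\begin{proof}
Let $\sigma(u)=\sum_{i:\,\tin_i>u}\kappa_i$ and
$G(u)=\exp(-\int_0^u\sigma)$. Between firings $(F-Y)'=\theta
r+\sigma(F-Y)$, so the quantity
$G(u)(F(u)-Y(u))-\theta\int_0^uGr$ is constant. The functions $F$,
$D$, $G$, $\int Gr$ and $\Lambda$ do not depend on $\theta$, and each
has $O(k)$ explicit pieces. We tabulate them, together with the prefix
sums of the $\kappa_i$.

On the clock $\Lambda$, the firings form a Poisson process of rate
$N$. Its gaps are generated as $-(\ln V)/N$ with $V$ uniform. For each
firing, binary searches find its time, choose a live corner with
probability proportional to $\kappa_i$, and advance $Y$. The expected
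number of firings is at most $NL=O(\beta^{-16})$.
\end{proof}

Errors in \Eqr{eq:normal} can grow exponentially in general. The next
lemma shows that a little slack in $\theta$ prevents this.

\begin{lemma}
\label{lem:estimate}
Let $\theta=(1-\beta)\theta'$, where $x_{\theta'}(t)\ge0$. Then
$|\Estimate(t,\theta)-x_\theta(t)|\le\beta^2/2$ with probability at
least $1-\beta^2$.
\end{lemma}
\begin{proof}
Let $y$ be the position of $Y$, and let $\bar x$ be the solution of
\Eqr{eq:normal} with $\bar x(t_0)=y(t_0)$. We measure all errors
relative to the distance from the barrier
$w=(1-\beta)x_{\theta'}+\beta/2$. By Lemma~\ref{lem:basic} and
comparison, on $[t_0,t]$ we have
\[
\eta\le w,\qquad w+\eta\le x_\theta\le\bar x\le1 .
\]
Concavity gives $h_u(w)\ge(1-\beta)h_u(x_{\theta'})+\beta\mu$, and so
$w'\le h_u(w)-\theta a-\beta\mu$. For $x\in\{x_\theta,\bar x\}$ let
$p_x=(h_u(x)-h_u(w))/(x-w)$. Since $x-w\le1$,
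\begin{equation}
\label{eq:barrier}
(\ln(x-w))'\ge p_x+\beta\mu .
\end{equation}

We first compare $\bar x$ with $x_\theta$. They coincide if
$\Lambda(t)\le L$. Otherwise, let $q=(\bar x-x_\theta)/(x_\theta-w)$.
By concavity $(\bar x-x_\theta)'\le p_{x_\theta}(\bar x-x_\theta)$, so
\Eqr{eq:barrier} gives $q'\le-\beta\mu q$. By Lemma~\ref{lem:live},
$\beta\int_{t_0}^t\mu\ge\beta^3(L-4)/24\ge6/\beta\ge3\ln(2/\beta)$.
Since $q(t_0)\le2/\beta$, we conclude that
\begin{equation}
\label{eq:forget}
0\le\bar x(t)-x_\theta(t)\le q(t)\le\beta^2/4 .
\end{equation}

We next compare $y$ with $\bar x$. Counting both the flow and the
firings, the mean rate of change of $Y$ is $(\bar
c-\theta)r-\rho_u(Y)$, where
\[
\rho_u(Y)=r_k+\sum_{i:\,\tin_i>u}\kappa_i(b_i-Y)
+\sum_{i\text{ live at }u}\kappa_i(b_i-Y)^+ .
\]
This function is convex. It agrees with $\rho$ at all positions in
$[\eta,1]$, because corners that have not entered have $\xi_i>1$ and
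corners that have left have $\xi_i\le\eta$. So the mean rate of change
of $y$ is $\tilde h_u(y)-\theta a$, for a concave function $\tilde
h_u$ that equals $h_u$ on $[\eta,1]$. Both $w$ and $\bar x$ lie in
this interval, and therefore
\begin{equation}
\label{eq:chord}
(y-\bar x)\bigl(\tilde h_u(y)-h_u(\bar x)\bigr)
\le p_{\bar x}\,(y-\bar x)^2\qquad\text{whenever }y\ge w .
\end{equation}

Let $Q=(y-\bar x)/(\bar x-w)$, so $Q(t_0)=0$. Stop the process when
$|Q|\ge\beta^2/4$, or at time $t$ if this does not happen earlier.
Until then $y>w>0$. A firing changes $y$ by $(\xi_i-y)^+/N\le1/N$, and
so it changes $Q$ by at most $2/(\beta N)$. The mean rate of change of
$Q^2$ is thus at most
\[
2Q\left(\frac{\tilde h_u(y)-h_u(\bar x)}{\bar x-w}
-Q\,(\ln(\bar x-w))'\right)+N\lambda\Bigl(\frac2{\beta N}\Bigr)^2
\le\frac{4\lambda}{\beta^2N},
\]
by Eqs.~(\ref{eq:barrier}) and~(\ref{eq:chord}). The firing rate and
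the stopped process are bounded, so Dynkin's formula gives
$\mathbf E[Q^2]\le4L/(\beta^2N)$ at the stopping time. By Markov's
inequality, $|Q|$ reaches $\beta^2/4$ with probability at most
$64L/(\beta^6N)=\beta^2$. If it does not, then $|y(t)-\bar
x(t)|<\beta^2/4$, and \Eqr{eq:forget} completes the proof.
\end{proof}

\subsection{Shrinking the Bracket}

Algorithm~\ref{alg:sweep} carries out the plan described at the start
of the section. When $b_0=0$, its initial value of $\theta$ is $2W$.

\begin{algorithm}[ht]
\caption{-- \Sweep: approximates $\theta^*$ in one pass}
\label{alg:sweep}
\begin{algorithmic}[1]
\STATE $\theta\gets\min\{2W,\gamma(0)/b_0\}$;\quad $t\gets0$;\quad
       $z\gets x_\theta(0)$
\LOOP
  \STATE Let $Y$ be the $(\bar c-\theta)$-curve with position $z$ at
         time $t$, and let $v$ be its speed at $t$
  \IF{$v\ge0$ and $t=T$}
    \STATE \textbf{return} $\theta$
  \ELSIF{$v\ge0$ and the current piece of $Y$ ends at a time $t'$ in a
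         position $z'\ge0$}
    \STATE $t\gets t'$;\quad $z\gets z'$ \COMMENT{advance}
  \ELSE
    \STATE \textbf{abort} if one more call of \Estimate\ would exceed
           $2/\beta$ calls
    \STATE $\theta\gets(1-\beta)\theta$;\quad
           $z\gets\max\{z,\ \Estimate(t,\theta)-\beta^2/2\}$
           \COMMENT{repair}
  \ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:sweep}
\Sweep\ takes expected time $O(k+\beta^{-17}\log(k+1))$. With
probability at least $\frac34$ it returns a value
$\theta\in[\theta^*-4\beta W,\theta^*]$.
\end{lemma}
\begin{proof}
Neither $t$ nor $Y(t)$ ever decreases, and every advance ends at a new
point $s_j$ or at a new corner. So there are at most $2k$ advances,
and the time bound follows from Lemma~\ref{lem:time}.

Call an estimate \emph{accurate} if its error is at most $\beta^2/2$.
We claim that $0\le z\le x_\theta(t)$ as long as all estimates are
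accurate. This holds initially, and advances preserve it by
comparison. Repairs preserve it by Lemma~\ref{lem:basic}(1). By the
claim, each call that follows only accurate ones meets the hypothesis
of Lemma~\ref{lem:estimate}. Hence all estimates are accurate with
probability at least $1-(2/\beta)\beta^2\ge\frac34$. Assume from now
on that they are.

Consider a repair that replaces $\theta'$ by
$\theta=(1-\beta)\theta'$. Lemma~\ref{lem:basic}(3) gives
$x_\theta(t)\ge\beta$. So after the repair,
\[
z\ge x_\theta(t)-\beta^2\ge(1-\beta)x_\theta(t)\ge(1-\beta)x_{\theta'}(t).
\]
If $\theta'\le\theta^*$, then $(1-\beta)x_{\theta'}$ is a subsolution
that is nonnegative at all times. The new curve then stays at or above
$D$ forever, and by Observation~\ref{obs:speed} its speed is never
negative. So this repair is the last one.

The initial value of $\theta$ lies in $[\theta^*,2\theta^*]$, because
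$x_{\theta^*}(0)\ge0$ and $W\le\theta^*\le2W$. It follows that there
are at most $2+(\ln2)/\beta\le2/\beta$ repairs, so the algorithm does
not abort. It also follows that the returned value is at least
$(1-\beta)^2\theta^*\ge\theta^*-4\beta W$. On return we have
$F_{\bar c-\theta}(T)\ge Y(T)$, so $F_{\bar c-\theta}$ has nonnegative
speed at $T$. This means that $\theta\le\theta^*$.
\end{proof}

\begin{lemma}
\label{lem:shrink}
For every $A\ge1$, the width of a bracket can be reduced by a factor
of $A$ in expected time $O(k+k\log_kA)$.
\end{lemma}
\begin{proof}
Take $\beta=\frac18k^{-1/18}$. Then the preprocessing and \Sweep\ take
expected time $O(k)$. Check with two tests whether $c^*\in[\bar
c-\theta-4\beta W,\ \bar c-\theta]$, and rerun \Sweep\ until this
holds. The expected number of runs is at most $\frac43$. Intersecting
this interval with the old bracket divides the width by at least
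$2k^{1/18}$. Now repeat with the new bracket, $O(1+\log_kA)$ times.
\end{proof}

Applying the lemma to the bracket $[1,2]$, we obtain our first
theorem.

\begin{theorem}
\label{thm:general}
Given any additive instance and any $\eps\in(0,1)$, a
$(c^*+\eps)$-competitive strategy can be computed in expected time
$O(k+k\log_k\frac1\eps)$.
\end{theorem}

Running binary search alongside keeps the worst-case time within the
bound of~\cite{LPR08}.

\section{A Faster Algorithm for Integer Instances}
\label{sec:integer}

In this section and the next, all prices and rates lie in
$\{0,\dots,M\}$. Then $M\ge k$, and we may assume that $M\ge4$. We
show that linear interpolation of $g$ converges quadratically, except
near a few known ratios, and that these ratios are easy to get away
from.

Integrality gives $1/M\le s_i\le M$, so $T\le M$ and
$\sum_i\kappa_i=1/s_1\le M$. By Eqs.~(\ref{eq:sens})
and~(\ref{eq:ode}), at all times
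\begin{equation}
\label{eq:lip}
|D_c-D_{c'}|\le2M^2|c-c'|,\qquad |D_c'-D_{c'}'|\le3M^3|c-c'| .
\end{equation}
A $c$-curve can stand still at a corner only if $c\,r_j=r_i$ for some
$i$ and $j$. Accordingly, let $\mathcal Q=\{r_i/r_j:r_j>0\}$.

\begin{lemma}
\label{lem:secant}
Suppose that a bracket of width $W$ is at distance at least $\nu>0$
from $\mathcal Q$, and that $\zeta=16M^3W/\nu\le1$. Then a sub-bracket
of width at most $\zeta W$ can be found in $O(k)$ time.
\end{lemma}
\begin{proof}
Let $J_i=\{t<T:D_{c_+}(t)<b_i<D_{c_-}(t)\}$. On $J_i$ the curve
$D_{c_+}$ is within $2M^2W$ of $b_i$. Its speed is therefore within
$2M^3W\le\nu/2$ of $c_+r(t)-r_i$. The latter has absolute value at
least $\nu$, since $r(t)\ge1$ for $t<T$. The speed is nonnegative, so
it is at least $\nu/2$ on $J_i$. As $D_{c_+}$ is nondecreasing, $J_i$
has measure at most $4M^2W/\nu$.

For a pair $c<c'$ in the bracket, the difference quotient of $g$ is
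$b_0+E(0)$, with $E$ as in \Eqr{eq:sens}. The value $E(T)$ is the same
for all pairs. Indeed, it is $0$ if $r_k=0$, and otherwise $D_c(T)$
meets no corner as $c$ ranges over the bracket. The functions
$\bar\sigma$ of two pairs differ at time $t$ by at most
$\sum_{i:\,t\in J_i}\kappa_i$. The integral of this sum is at most
$4M^3W/\nu=\zeta/4$. By \Eqr{eq:sens}, all difference quotients of $g$
on the bracket agree to within a factor of $e^{\zeta/4}$.

Let $\hat c$ be the root of the linear function that agrees with $g$
at $c_-$ and $c_+$. Each of $\hat c-c_-$ and $c^*-c_-$ equals
$-g(c_-)$ divided by such a quotient. Hence $|\hat
c-c^*|\le(e^{\zeta/4}-1)W\le\zeta W/2$.
\end{proof}

\begin{theorem}
\label{thm:loglog}
Given an additive instance with data in $\{0,\dots,M\}$ and any
$\eps\in(0,1)$, a $(c^*+\eps)$-competitive strategy can be computed in
expected time $O\bigl(k\log_kM+k\log(2+\log_M\frac1\eps)\bigr)$.
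\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:shrink} to get a bracket of width at most $M^{-3}$.
Find a point $q\in\mathcal Q$ nearest to $c_-$, by merging the sorted
lists $(r_i)$ and $(c_-r_j)$. Since $1\in\mathcal Q$, we have
$|c^*-q|\le c^*-1\le1$. Distinct points of $\mathcal Q$ differ by at
least $M^{-2}$. So every other point of $\mathcal Q$ is at distance at
least $\frac12M^{-2}-M^{-3}\ge M^{-3}$ from the bracket.

Next, locate $c^*$ by binary search among the points $q\pm M^{-n}$,
where $0\le n\le\lceil\log_M\frac2\eps\rceil$. This takes
$O(\log(2+\log_M\frac1\eps))$ tests. If $c^*$ lies between the two
middle points, we are done. Otherwise we get a sub-bracket on which
$M^{-n-1}\le|c-q|\le M^{-n}$ for some $n$. Its distance from $\mathcal
Q$ is at least $\nu=\min\{M^{-3},M^{-n-1}\}$, and its width is at most
$M\nu$.

Shrink this bracket by a factor of $16M^5$ using
Lemma~\ref{lem:shrink}, so that $\zeta\le1/M$. Each application of
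Lemma~\ref{lem:secant} now squares the bound on $\zeta$. After $m$
applications, $W\le\zeta\le M^{-2^m}$.
\end{proof}

\section{An Exactly Optimal Strategy}
\label{sec:exact}

To play the optimal strategy one does not need to know $c^*$. By
Lemma~\ref{lem:char}, it suffices to draw each $t_i$ separately from
the right distribution. In this section we do so by rejection
sampling. We refine $c^*$ only when the decision to accept or reject
depends on further digits, which is rare.

Extend the restriction of $D_c$ to $[0,T]$ to a continuous function
$\hat D_c$ on the whole line, with speed $1$ outside $[0,T]$. It is
nondecreasing and onto. Let $Y_*=\hat D_{c^*}$. Fix $i$, and define
\[
f(t)=Y_*'(t)\cdot\mathbf 1[\,b_{i-1}<Y_*(t)<b_i\,].
\]
Then $\int f=b_i-b_{i-1}\ge1$. Suppose that $\tau$ has density
proportional to $f$. Put $t_i=0$ if $\tau<0$, put $t_i=\infty$ if
$\tau>T$, and put $t_i=\tau$ otherwise. Since $F_{c^*}=D_{c^*}$ is
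constant after $T$, the time $t_i$ satisfies \Eqr{eq:marginal} with
$c=c^*$. It remains to draw $\tau$.

For $n\ge0$ let $\alpha_n=M^{-n-3}$. Let $c_n\in[1,2]$ be within
$\alpha_n/(3M^3)$ of $c^*$, and let $Y_n=\hat D_{c_n}$. Writing $\chi$
for the indicator of $[0,T]$, define
\[
f_n^\pm(t)=Y_n'(t)\cdot
\mathbf 1[\,b_{i-1}\mp\alpha_n<Y_n(t)<b_i\pm\alpha_n\,]\pm\alpha_n\chi(t).
\]

\begin{lemma}
\label{lem:envelope}
$f_n^-\le f\le f_n^+$, and $\int(f_n^+-f_n^-)\le3M^{-n-2}$.
\end{lemma}
\begin{proof}
By \Eqr{eq:lip}, $|Y_n-Y_*|\le\alpha_n$ and
$|Y_n'-Y_*'|\le\alpha_n\chi$. So the indicator in $f$ lies between
those in $f_n^-$ and $f_n^+$. The first claim follows, as all speeds
are nonnegative. Substituting $y=Y_n(t)$ gives $\int
f_n^\pm=b_i-b_{i-1}\pm(2+T)\alpha_n$, and $4+2T\le3M$.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{thm:exact}
There is an algorithm that, given an additive instance with data in
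$\{0,\dots,M\}$, outputs random transition times $t_1\le\dots\le t_k$
that form a $c^*$-competitive strategy. Its expected running time is
$O(k\log_kM)$.
\end{theorem}
\begin{proof}
Compute $c_0$ and $Y_0$ once. By Lemma~\ref{lem:shrink} this takes
expected time $O(k\log_kM)$. We condition on the value of $c_0$.
Whenever $c_n$ and $Y_n$ are needed for some $n\ge1$, we compute them
from scratch by binary search, in time $O(kn\log M)$.

For each $i$, repeat the following trial until it accepts. Draw $\tau$
with density proportional to $f_0^+$, and draw $y$ uniformly from
$[0,f_0^+(\tau)]$. Then for $n=0,1,2,\dots$, accept if
$y<f_n^-(\tau)$, reject if $y>f_n^+(\tau)$, and otherwise go on to the
next $n$.

The point $(\tau,y)$ is uniform in the region under $f_0^+$, whose
area is at least $1$. By Lemma~\ref{lem:envelope}, a trial goes beyond
level $n$ with probability at most $3M^{-n-2}$. So almost surely the
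trial ends, and it accepts exactly when $y<f(\tau)$. This has
probability at least $\frac12$, and the accepted $\tau$ has density
proportional to $f$. By Lemma~\ref{lem:char}, the output is a
$c^*$-competitive strategy.

We turn to the cost of a trial. Since $M\ge k$, the levels $n\ge1$
have expected cost
\[
\sum_{n\ge1}3M^{-n-1}\cdot O(kn\log M)=O(1).
\]
To draw $\tau$, choose one of the two summands of $f_0^+$ with
probability proportional to its integral. The second is chosen with
probability at most $\alpha_0T\le1/k$. In that case $\tau$ is uniform
in $[0,T]$, and level $0$ takes $O(k)$ time. For the first summand,
apply $Y_0^{-1}$ to a uniform point of
$(b_{i-1}-\alpha_0,b_i+\alpha_0)$. This step and level $0$ take
$O(m_i)$ time, where $m_i$ is the number of pieces of $Y_0$ whose
range meets this interval. The intervals with even $i$ are disjoint,
and so are those with odd $i$. Hence $\sum_im_i=O(k)$, and the
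relevant pieces can be listed in advance by merging. All trials
together therefore take expected time $O(k)$.
\end{proof}

\section{An Impossibility Result for Four Slopes}
\label{sec:lower}

In this section we show that the dependence on $M$ in
Theorem~\ref{thm:exact} cannot be removed. The idea is to place two
slopes very close together. The optimal time to move between them is
then almost deterministic, and it converges to a number given by an
unsolvable quintic equation.

An \emph{expression} is built from variables and real constants by
arithmetic operations, $\exp$ and $\ln$. We rely on three known facts.

\begin{enumerate}
\item[(A)] The real exponential field is o-minimal~\cite{Wil96}. Hence,
in a family of subsets of $\mathbb R$ that is first-order definable
from $+,\cdot,<,\exp$ and real constants, every set is a union of a
bounded number of points and intervals~\cite{vdD98}.

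\item[(B)] The germs at $+\infty$ of one-variable expressions form an
ordered field. It embeds in the ordered field of
logarithmic-exponential series, by a map that fixes the reals and the
variable and respects $\exp$ and $\ln$~\cite{DMM97}.

\item[(C)] An algebraic function whose monodromy group is not solvable
is not representable by quadratures~\cite{Kho04}. In particular, no
branch of it agrees with an expression on an interval.
\end{enumerate}

We use (B) only through the following standard consequence.

\begin{lemma}
\label{lem:limit}
Let $K\subseteq\mathbb R$ be a field closed under $\exp$ and under
$\ln$ of positive elements. Let $\Phi(n)$ be an expression with
constants in $K$, defined for all large real $n$. Then
$\lim_{n\to\infty}\Phi(n)$ exists in $K\cup\{\pm\infty\}$.
\end{lemma}
\begin{proof}
Say that a series is over $K$ if all its coefficients lie in $K$,
including those inside the exponents of its monomials, at every depth.
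Such series form a field that contains the variable. Write a series as
$P+a+\delta$, with $P$ purely infinite, $a$ real and $\delta$
infinitesimal. Its exponential is the monomial $e^P$ times
$e^a\sum_{j\ge0}\delta^j/j!$. Write a positive series as $a\mathfrak
m(1+\delta)$, with $\mathfrak m$ a monomial. Its logarithm is $\ln
a+\ln\mathfrak m-\sum_{j\ge1}(-\delta)^j/j$. Both operations preserve
being over $K$, so the series of $\Phi$ is over $K$. If its purely
infinite part is nonzero, the limit is $\pm\infty$. Otherwise the
limit is its constant coefficient.
\end{proof}

For $x\in X=[\frac1{10},\frac15]$ and $0<\eta\le\frac14$, let
$I(x,\eta)$ be the instance with
\[
(r_0,\dots,r_3)=\bigl(1,\ \tfrac12,\ \tfrac12-\eta,\ x\bigr),\qquad
(b_0,\dots,b_3)=\bigl(0,\ \tfrac12,\ \tfrac12+2\eta,\ 3-3\eta-5x\bigr).
\]
Its intersection points are $(s_1,s_2,s_3)=(1,2,5)$. Consider the
equation
\begin{equation}
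\label{eq:quintic}
x=\frac{1+e^{4/5}}2-\frac{e\,w}{2-w^5}.
\end{equation}
As $w$ goes from $e^{-1/5}$ to $1$, the right-hand side decreases from
$0.249\ldots$ to a negative value. So for $x\in X$ there is a unique
root $w(x)\in(e^{-1/5},1)$. Let $\tau(x)=-5\ln w(x)\in(0,1)$.

\begin{lemma}
\label{lem:concentrate}
There is a function $\delta(\eta)$, tending to $0$ with $\eta$, such
that for all $x\in X$ every optimal strategy for $I(x,\eta)$ satisfies
$|t_2-\tau(x)|\le\delta(\eta)$ almost surely.
\end{lemma}
\begin{proof}
For $\eta=0$ the two middle slopes merge, leaving a three-slope
instance with intersection points $1$ and $5$. We solve this instance
first. Let $w=w(x)$, $\tau=\tau(x)$ and $c=(2-w^5)/(2-2w^5)>1$. Then
$(c-1)e^\tau=c-\frac12=c/(2-w^5)$.

The speed of $F_c$ is $(c-1)e^t$ until the curve reaches $\frac12$,
where the speed is $c-\frac12$. This happens at time $\tau$. From then
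on the speed grows like $e^{t/5}$, apart from a drop of $c/2$ at time
$1$. Just before time $5$ it equals
\[
\Bigl(\frac{c\,w\,e^{1/5}}{2-w^5}-\frac c2\Bigr)e^{4/5}
=c\bigl(\tfrac12-x\bigr),
\]
by \Eqr{eq:quintic}. The curve so described increases, and it ends at
rent $cx>x$. It thus stays below the last corner, which justifies the
computation. At time $5$ the speed drops to $0$. Hence $F_c=D_c$ and
$c=c^*$. We conclude that for $\eta=0$ the curve $F_{c^*}$ crosses
$\frac12$ at time $\tau(x)$, with positive speed.

The functions $\rho$ and $r$ depend continuously on $(x,\eta)\in
X\times[0,\frac14]$ in the supremum norm, and $\rho$ is $1$-Lipschitz.
By Gronwall's inequality, $F_c$ and $D_c$ on $[0,5]$ depend
continuously on $(c,x,\eta)$. Since $g$ is strictly increasing, $c^*$
and $F_{c^*}$ are continuous in $(x,\eta)$ as well. Fix a small
$\delta>0$. By compactness, for all small enough $\eta$ and all $x\in
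X$,
\[
F_{c^*}(\tau(x)-\delta)<b_1<b_2<F_{c^*}(\tau(x)+\delta).
\]
The last part of Lemma~\ref{lem:char} now gives
$|t_2-\tau(x)|\le\delta$ almost surely.
\end{proof}

\begin{lemma}
\label{lem:nonelem}
No expression agrees with $\tau$ at infinitely many points of $X$.
\end{lemma}
\begin{proof}
Otherwise, by (A), it agrees with $\tau$ on an interval, and there
$w=e^{-\tau/5}$ is given by an expression too. Up to an affine change
of variable, $w$ is a branch of the inverse of the rational function
$w/(2-w^5)$, which has degree $5$. Its monodromy group is a transitive
subgroup of $S_5$. The finite critical points are the five simple
roots of $w^5=-\frac12$. Their critical values $2w/5$ are distinct,
and they differ from the value $0$ taken at infinity. So the group
contains a transposition. A transitive group of prime degree that
contains a transposition is the full symmetric group. As $S_5$ is not
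solvable, this contradicts (C).
\end{proof}

\begin{theorem}
\label{thm:lower}
Suppose that an algorithm outputs the transition times of a
$c^*$-competitive strategy on every integer additive instance with
four slopes. Then its expected running time on these instances is
unbounded.
\end{theorem}
\begin{proof}
Assume that it is bounded. Then there is an integer $C$ such that, on
every such instance, the algorithm halts within $C$ steps with
probability at least $\frac12$. These steps are determined by the
input and by a uniform vector $u\in[0,1]^C$. They follow one of
finitely many computation paths.

For an integer $n\ge2$, let $I_n(x)$ be $I(x,\frac1{2n})$ with all
prices and rates multiplied by $2n$. Scaling does not change the
optimal strategies. If $x$ is a \emph{grid point}, meaning that $2nx$
is an integer, then $I_n(x)$ is an integer instance. For any real
$x\in X$, call $(x,u)$ \emph{$n$-good} if the algorithm, run on
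$I_n(x)$ with $u$, halts within $C$ steps with
$|t_2-\tau(x)|\le\delta(\frac1{2n})$.

There are at least $n/5-1$ grid points in $X$. By
Lemma~\ref{lem:concentrate}, each is $n$-good for a set of $u$ of
measure at least $\frac12$. The sets $\{x:(x,u)\text{ is $n$-good}\}$
belong to a single definable family, with parameters $n$, $u$ and the
value of $\delta$. By (A), each has at most $C'$ components, for some
constant $C'$. If such a set contains $P$ grid points, its measure is
at least $(P-C')/(2n)$. Averaging over $u$ shows that the $n$-good
pairs have measure at least $\frac1{20}-O(\frac1n)$.

Consequently, the pairs that are $n$-good for infinitely many $n$ have
measure at least $\frac1{20}$. By Fubini's theorem we can fix $u$ so
that the set $X'$ of the corresponding $x$ has positive measure.

Let $x\in X'$. Some computation path is taken for infinitely many of
the good $n$. Along this path, $t_2$ is given by an expression
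$\Phi(n)$ whose constants are rationals, $x$, the coordinates of $u$,
and the constants of the program. By (A), $\Phi$ is defined for all
large real $n$. It tends to $\tau(x)$ along a subsequence. By
Lemma~\ref{lem:limit}, $\tau(x)$ lies in the smallest field that
contains these constants and is closed under $\exp$ and $\ln$.

Thus for each $x\in X'$ we have $\tau(x)=\Psi(x)$ for some expression
$\Psi$ whose constants are rationals, coordinates of $u$, or constants
of the program. There are only countably many such expressions, while
$X'$ is uncountable. One of them must agree with $\tau$ at infinitely
many points, contradicting Lemma~\ref{lem:nonelem}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AIS08}
J.~Augustine, S.~Irani, and C.~Swamy.
Optimal power-down strategies.
\emph{SIAM J. Comput.}, 37(5):1499--1516, 2008.

\bibitem{ACR17}
Y.~Azar, I.~R. Cohen, and A.~Roytman.
Online lower bounds via duality.
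In \emph{Proc. SODA}, 2017.

\bibitem{Dev86}
L.~Devroye.
\emph{Non-Uniform Random Variate Generation}.
Springer, 1986.

\bibitem{vdD98}
L.~van den Dries.
\emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\bibitem{DMM97}
L.~van den Dries, A.~Macintyre, and D.~Marker.
Logarithmic-exponential power series.
\emph{J. London Math. Soc.}, 56(3):417--434, 1997.

\bibitem{FZ17}
G.~N. Frederickson and S.~Zhou.
Optimal parametric search for path and tree partitioning.
arXiv:1711.00599, 2017.

\bibitem{HX17}
M.~Hu and W.~Xu.
A better bound of randomized algorithms for the multislope ski-rental
problem.
\emph{RAIRO Theor. Inform. Appl.}, 51(2):91--98, 2017.

\bibitem{IGS02}
S.~Irani, R.~Gupta, and S.~Shukla.
Competitive analysis of dynamic power management strategies for
systems with multiple power saving states.
In \emph{Proc. DATE}, 2002.

\bibitem{KMMO94}
A.~R. Karlin, M.~S. Manasse, L.~A. McGeoch, and S.~Owicki.
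Competitive randomized algorithms for nonuniform problems.
\emph{Algorithmica}, 11(6):542--571, 1994.

\bibitem{KMRS88}
A.~R. Karlin, M.~S. Manasse, L.~Rudolph, and D.~D. Sleator.
Competitive snoopy caching.
\emph{Algorithmica}, 3:79--119, 1988.

\bibitem{Kho04}
A.~G. Khovanskii.
On solvability and unsolvability of equations in explicit form.
\emph{Russian Math. Surveys}, 59(4):661--736, 2004.

\bibitem{Kurtz70}
T.~G. Kurtz.
Solutions of ordinary differential equations as limits of pure jump
Markov processes.
\emph{J. Appl. Probab.}, 7(1):49--58, 1970.

\bibitem{LP15}
A.~Levi and B.~Patt-Shamir.
Non-additive two-option ski rental.
\emph{Theoret. Comput. Sci.}, 584:42--52, 2015.

\bibitem{LPR08}
Z.~Lotker, B.~Patt-Shamir, and D.~Rawitz.
Rent, lease or buy: Randomized algorithms for multislope ski rental.
In \emph{Proc. STACS}, pages 503--514, 2008. arXiv:0802.2832.
Journal version: \emph{SIAM J. Discrete Math.}, 26:718--736, 2012.

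\bibitem{Meng26}
T.~Meng.
Multislope ski rental: The deterministic ratio tends to 4, and how
fast.
arXiv:2612.13287, 2026.

\bibitem{PY20}
B.~Patt-Shamir and E.~Yadai.
Non-linear ski rental.
In \emph{Proc. SPAA}, 2020.

\bibitem{Wil96}
A.~J. Wilkie.
Model completeness results for expansions of the ordered field of real
numbers by restricted Pfaffian functions and the exponential function.
\emph{J. Amer. Math. Soc.}, 9(4):1051--1094, 1996.

\end{thebibliography}

\end{document}
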